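# Finite Counterexamples: A Short Proof of Falsification for Outcome Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zilberstein, Dreyer, and Silva showed that a false triple of Outcome Logic (OL) is always refuted by a true one. This is immediate when any set of models may serve as a precondition. Obtaining a precondition in the syntax of OL is harder, and their proof does it by pulling an assertion backwards through the program. We give a shorter proof that shrinks a counterexample to finitely many states and then writes it down. One argument covers both nondeterministic and probabilistic programs. It allows arbitrary postconditions, and for the concrete languages of the original paper it needs no termination assumption.

## 1 Introduction

Outcome Logic was proposed by Zilberstein, Dreyer, and Silva [2023], henceforth ZDS, as a single logic for correctness and incorrectness. Its central result is *falsification*: if $\langle\varphi\rangle\,C\,\langle\psi\rangle$ is false, then some satisfiable strengthening of $\varphi$ guarantees that $\psi$ fails.

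The semantic form of this result (ZDS, Theorem 5.1) has a two-line proof, which we recall in §2 and do not claim to improve. The work lies in the syntactic forms (Theorems 5.6 and 5.10 and Corollary 5.7), where the new precondition must be a finite formula. Those are the subject of this paper.

The only earlier proof that we know is in Appendix D of ZDS. It axiomatizes *falsifiable* instances, proves a conditional theorem about them, and checks the axioms separately for sets and for distributions. This takes nine lemmas, with three inductions on assertions and a nested induction on programs. The main complication is choice. To cross $C_1+C_2$, an assertion must be split between the branches, and this requires eliminating negation first.

Our proof never moves an outcome assertion through the program. This has three benefits.

***Economy.*** Three short lemmas suffice, and both execution models share them. There is no splitting or scaling of formulae and no elimination of negation.

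***Arbitrary Postconditions.*** The syntactic theorems of ZDS refute outcome conjunctions of atoms. We refute any assertion.

***Loops.*** The termination assumption of ZDS can be dropped for their languages GCL and mGCL, with or without sampling.

We explain the idea in §2 and fix definitions in §3. In §4 we prove the theorem and derive the statements of ZDS from it, and §5 discusses related work. Appendix A, which the main proof does not use, covers the conditional theorem about falsifiable instances.

## 2 Overview: Shrinking a Counterexample

A *counterexample* to $\langle\varphi\rangle\,C\,\langle\psi\rangle$ is a collection of states $m$ that satisfies $\varphi$ and whose output violates $\psi$. Falsification asks for a satisfiable assertion all of whose models are counterexamples. If such an assertion exists, the triple is false. Conversely, if $m$ is a counterexample and semantic assertions are allowed, then $\{m\}$ is such an assertion. This is the ZDS proof of their Theorem 5.1, and it is valid in every instance of OL.

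The singleton $\{m\}$ is usually not definable, but we are free to change $m$. Consider the false triple
$$\langle (x\ge 0)\oplus(x<0)\rangle\quad \mathsf{while}\ x>0\ \mathsf{do}\ x:=x-1\quad\langle x=0\rangle .$$
The set of all states is a counterexample, and the number of iterations on it is unbounded. Yet two of its states exhibit everything that the specification can observe. Writing them down gives the refuting precondition $(x=1)\oplus(x=-1)$.

This always works. A specification observes only finitely many weights of the input and output (Lemma 4.2). These weights are linear in the input, so finitely many states reproduce them exactly (Lemma 4.3). Each of those states has a sufficiently precise description (Lemma 4.4).

## 3 Programs and Outcome Assertions

We present the two execution models together, using weights as in Zilberstein [2025].

### 3.1 Collections and Programs

Let $X=\Sigma+E$ consist of ordinary states $\Sigma$ and error states $E$, where $E$ may be empty. A *collection* $m$ assigns a weight to each state.

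- In the **nondeterministic model**, the weights are $0$ and $1$, sums are disjunctions, and collections are arbitrary subsets of $X$.
- In the **probabilistic model**, weights are nonnegative reals, and a collection has total weight at most $1$. Its support is therefore countable.

We write $m(A)=\sum_{\sigma\in A}m(\sigma)$, and $\delta_\sigma$ for weight $1$ on $\sigma$ alone. Collections are added pointwise, when the result is a collection.

Programs are given by $C::=\mathbf 0\mid\mathbf 1\mid C_1;C_2\mid C_1+C_2\mid C^\star\mid c$, where $c$ is atomic. A program maps each state $\sigma$ to a collection $[\![C]\!](\sigma)$, and acts on collections by
$$[\![C]\!]^\dagger(m)=\sum_\sigma m(\sigma)\,[\![C]\!](\sigma).\tag{1}$$
Every program sends $\sigma\in E$ to $\delta_\sigma$. On $\sigma\in\Sigma$, the first four constructs denote, respectively,
$$0,\qquad \delta_\sigma,\qquad [\![C_2]\!]^\dagger([\![C_1]\!](\sigma)),\qquad [\![C_1]\!](\sigma)+[\![C_2]\!](\sigma).$$
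A loop is the least fixed point of its *unfolding*, which for $D^\star$ is $(D;D^\star)+\mathbf 1$. As in ZDS, probabilistic programs use only guarded choice and guarded loops. The unfolding of $W=\mathsf{while}\ e\ \mathsf{do}\ D$ is $(\mathsf{assume}\ e;D;W)+\mathsf{assume}\ \neg e$.

### 3.2 Assertions and Triples

A *predicate* is a subset of $X$ defined by a state assertion. Predicates are closed under Boolean operations, and $E$ is a predicate. Outcome assertions are
$$\varphi::=\top\mid\bot\mid\top^\oplus\mid\varphi\wedge\psi\mid\varphi\Rightarrow\psi\mid\varphi\oplus\psi\mid A^{(w)},$$
where $A$ is a predicate and $w\le1$ is a weight. The Boolean connectives are classical, and

- $m\vDash\top^\oplus$ iff $m(X)=0$;
- $m\vDash A^{(w)}$ iff $m(A)=w$ and $m(\overline A)=0$, where $\overline A=X\setminus A$;
- $m\vDash\varphi\oplus\psi$ iff $m=m_1+m_2$ for some $m_1\vDash\varphi$ and $m_2\vDash\psi$.

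An empty $\bigoplus$ means $\top^\oplus$. We write $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$ when $m\vDash\varphi$ implies $[\![C]\!]^\dagger(m)\vDash\psi$ for all $m$.

For distributions, $A^{(w)}$ is the ZDS atom $\mathbb P[A]=w$. For sets, $A^{(1)}$ is their atom $A$, and $A^{(0)}$ is $\top^\oplus$. In the set model ZDS require closure only under complement. Full Boolean closure adds nothing there, since $A\wedge B$ expresses intersection and $A\vee B\vee(A\oplus B)$ expresses union.

### 3.3 Hypotheses

An atomic command is *finitary* if, for $\sigma\in\Sigma$,
$$[\![c]\!](\sigma)=\sum_{i\,:\,\sigma\in\operatorname{dom}g_i}w_i\,\delta_{g_i(\sigma)}$$
for finitely many weights $w_i$ and partial maps $g_i:\Sigma\rightharpoonup X$ under which preimages of predicates are predicates. This includes the three kinds of command treated by ZDS (Lemmas D.7 and D.11): tests, deterministic commands with expressible weakest preconditions, and sampling from a finitely supported distribution.

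To define termination, read a program as a list under sequential composition, with $\mathbf 1$ as the empty list. A nonempty list $H;R$ has finitely many *moves*, each consisting of a weight, a partial map, and a remaining program. Below, $\mathrm{id}$ is the identity on $\Sigma$.

| Head $H$ | Moves of $H;R$ |
|---|---|
| $\mathbf 0$ | none |
| $C_1+C_2$ | $(1,\ \mathrm{id},\ C_1;R)$ and $(1,\ \mathrm{id},\ C_2;R)$ |
| a loop with unfolding $U$ | $(1,\ \mathrm{id},\ U;R)$ |
| a finitary command | $(w_i,\ g_i,\ R)$ for each $i$ |

The clauses of §3.1 and the linearity of (1) give, for nonempty $L$ and $\sigma\in\Sigma$,
$$[\![L]\!](\sigma)=\sum w\,[\![L']\!](g(\sigma)),\tag{2}$$
summed over the moves $(w,g,L')$ of $L$ with $\sigma\in\operatorname{dom}g$. Each such move is a *step* from $(L,\sigma)$ to $(L',g(\sigma))$. A program $C$ *terminates* if no infinite sequence of steps starts at any $(C,\sigma)$. No bound uniform in $\sigma$ is required.

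We assume either of the following hypotheses.

**(T)** The atomic commands are finitary and $C$ terminates.

**(G)** $C$ is any program of GCL or mGCL, possibly with sampling.

Hypothesis (T) is the setting of ZDS. Our conclusions depend only on $[\![C]\!]$, so (T) also covers loops that are equivalent to a finite unrolling.

In (G), a GCL state is a stack $s$ mapping variables to values. Predicates are formulae with finitely many variables, and they include the equations $x=v$. An mGCL state also has a tag $\mathsf{ok}$ or $\mathsf{er}$ and a heap $h$, and its predicates are tagged separation logic formulae. Heaps are finite, as the ZDS allocator presupposes.

## 4 Falsification via Finite Counterexamples

**Theorem 4.1 (Syntactic Falsification).** *In either model, assume (T) or (G). For all assertions $\varphi$ and $\psi$,*
$$\nvDash\langle\varphi\rangle\,C\,\langle\psi\rangle\quad\text{iff}\quad\exists\varphi'.\ \ \varphi'\Rightarrow\varphi,\ \ \mathsf{sat}(\varphi'),\ \text{ and }\ \vDash\langle\varphi'\rangle\,C\,\langle\neg\psi\rangle .$$
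*Moreover, $\varphi'$ can be taken to be a finite outcome conjunction of atoms.*

The first lemma says what an assertion can observe.

**Lemma 4.2 (Invariance).** *Let $\mathcal A$ be a finite partition of $X$ such that every predicate in $\varphi$ is a union of cells. If $m(A)=n(A)$ for all $A\in\mathcal A$, then $m\vDash\varphi$ iff $n\vDash\varphi$.*

*Proof.* We use induction on $\varphi$, where only the case $\varphi_1\oplus\varphi_2$ is not immediate. Suppose $m=m_1+m_2$ with $m_i\vDash\varphi_i$. Divide $n$ in the same proportions on each cell:
$$n_i(\sigma)=n(\sigma)\,\frac{m_i(A)}{m(A)}\qquad(\sigma\in A\in\mathcal A),$$
reading $0/0$ as $0$. This also makes sense for sets, where a nonzero denominator is $1$. Then $n=n_1+n_2$, and $n_i(A)=m_i(A)$ on every cell. Hence $n_i\vDash\varphi_i$ by induction. The other direction is symmetric. ∎

The second lemma makes a collection finite. Truncating a distribution is not enough, because assertions measure probabilities exactly. Instead, we absorb the tail into the states that remain.

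**Lemma 4.3 (Finite Support).** *Let $f$ map each state to a $d$-tuple of weights, each at most $1$. For every collection $m$ there is a finitely supported collection $m_0$ with $\sum_\sigma m_0(\sigma)f(\sigma)=\sum_\sigma m(\sigma)f(\sigma)$.*

*Proof.* For sets, keep one witnessing state of $m$ for each coordinate in which the sum is $1$.

For distributions, append a constant coordinate $1$ to $f$, so that preserving the sum also preserves total weight. We may assume that the support $\sigma_1,\sigma_2,\dots$ of $m$ is infinite. Choose a finite set $J$ such that $(f(\sigma_j))_{j\in J}$ is a basis for the span of all the $f(\sigma_i)$. This span is closed, so each tail has an expansion
$$\sum_{i>N}m(\sigma_i)f(\sigma_i)=\sum_{j\in J}\varepsilon_{N,j}\,f(\sigma_j).$$
The tails tend to $0$, and so do their coordinates. Take $N\ge\max J$ with $|\varepsilon_{N,j}|<m(\sigma_j)$ for all $j\in J$. Discard the states after $\sigma_N$, and add $\varepsilon_{N,j}$ to the weight of $\sigma_j$ for each $j\in J$. The weights remain nonnegative and the sum is unchanged. ∎

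The third lemma is the only one about programs. It concerns single states and involves no outcome assertions.

**Lemma 4.4 (Local Constancy).** *Assume (T) or (G), and let $B$ be a predicate. Every state $\sigma$ lies in a predicate on which $\tau\mapsto[\![C]\!](\tau)(B)$ is constant.*

*Proof.* **(T)** We prove the claim for every pair $(L,\sigma)$ that starts no infinite sequence of steps, by well-founded induction.

If $L$ is empty, the function is the indicator of $B$, so take $B$ or $\overline B$. If $\sigma\in E$, take $E\cap B$ or $E\cap\overline B$. Otherwise, choose a predicate containing $\sigma$ for each move $(w,g,L')$ of $L$:

- if $\sigma\notin\operatorname{dom}g$, choose the complement of $\operatorname{dom}g=g^{-1}(X)$;
- if $\sigma\in\operatorname{dom}g$, choose $g^{-1}(P)$, where $P$ is given by induction for $(L',g(\sigma))$.

Intersect these finitely many predicates with $\Sigma$. Throughout the intersection, the same moves occur in (2), and each contributes a constant weight to $B$.

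**(G)** Let $V$ be the finite set of variables in $C$ and $B$, and let $\pi$ erase all other variables from a state. For an atomic command $c$ of $C$, the image of $[\![c]\!](\tau)$ under $\pi$ depends only on $\pi(\tau)$. Composition, sums, and suprema of loop approximants preserve this property. So $[\![C]\!](\tau)(B)$ depends only on $\pi(\tau)$.

It remains to define $\{\tau\mid\pi(\tau)=\pi(\sigma)\}$. If $\sigma$ has stack $s$, use $\bigwedge_{x\in V}x=s(x)$. For mGCL, also conjoin the separating conjunction of the cells $\ell\mapsto h(\ell)$ of its heap, writing $\ell\not\mapsto$ for a freed cell, and attach its tag. ∎

**Proof of Theorem 4.1.**

($\Leftarrow$) Any model of $\varphi'$ is a counterexample.

($\Rightarrow$) Let $m$ be a counterexample, and let $\mathcal A$ be the finite partition generated by the predicates in $\varphi$ and $\psi$. Define the *profile* of a collection $n$ by
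$$p(n)=\big(\,n(A),\ [\![C]\!]^\dagger(n)(A)\,\big)_{A\in\mathcal A}.$$
By Lemma 4.2, every collection with profile $p(m)$ is a counterexample.

By (1), $p(n)=\sum_\sigma n(\sigma)f(\sigma)$, where $f(\sigma)=p(\delta_\sigma)$. Lemma 4.3 therefore gives a finitely supported $m_0$ with $p(m_0)=p(m)$.

Each state $\sigma$ lies in a predicate $P_\sigma$ on which $f$ is constant: intersect the cell of $\sigma$ with the predicates that Lemma 4.4 gives for $B\in\mathcal A$. Put
$$\varphi'=\bigoplus_{\sigma\in\operatorname{supp}m_0}P_\sigma^{(m_0(\sigma))}.$$
This is satisfied by $m_0=\sum_\sigma m_0(\sigma)\delta_\sigma$. Any model $n$ of $\varphi'$ is a sum of collections $n_\sigma$, each supported in $P_\sigma$ and of total weight $m_0(\sigma)$. Hence
$$p(n)=\sum_\sigma m_0(\sigma)f(\sigma)=p(m).$$
So every model of $\varphi'$ is a counterexample. That is, $\varphi'\Rightarrow\varphi$ and $\vDash\langle\varphi'\rangle\,C\,\langle\neg\psi\rangle$. ∎

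*Remark.* Termination cannot simply be deleted from (T). Take $X=\mathbb N\cup\{\infty\}$, with the finite subsets of $\mathbb N$ and their complements as predicates. Let $C$ count down to $0$, where $\infty-1=\infty$. In the set model, the only counterexample to $\langle\mathsf{true}\rangle\,C\,\langle\mathsf{true}\rangle$ is $\{\infty\}$. By Lemma 4.2, any assertion true of $\{\infty\}$ is also true of $\{k\}$ for large $k$.

### 4.1 Choosing the Postcondition

The statements of ZDS replace $\neg\psi$ by more informative postconditions. We continue to assume (T) or (G). With $\varphi$ and $C$ fixed, call $\theta$ *attainable* if $\vDash\langle\varphi'\rangle\,C\,\langle\theta\rangle$ for some satisfiable $\varphi'\Rightarrow\varphi$. Theorem 4.1, applied to $\psi=\neg\theta$, says that $\theta$ is attainable iff the output of some model of $\varphi$ satisfies $\theta$. Consequently:

> $(\ast)$ Suppose that a collection violates $\psi$ iff it satisfies some member of a family $\Theta$. Then $\nvDash\langle\varphi\rangle\,C\,\langle\psi\rangle$ iff some $\theta\in\Theta$ is attainable.

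For a finite partition $\mathcal A$ into predicates, restricting a collection to the cells shows that
$$n\vDash\bigoplus_{A\in\mathcal A}A^{(w_A)}\quad\text{iff}\quad n(A)=w_A\text{ for all }A\in\mathcal A.\tag{3}$$

**Corollary 4.5 (Implication-Free Postconditions).** *$\nvDash\langle\varphi\rangle\,C\,\langle\psi\rangle$ iff some implication-free $\theta$ with $\theta\Rightarrow\neg\psi$ is attainable.*

*Proof.* Let $\mathcal A$ be generated by the predicates of $\psi$. Apply $(\ast)$ to the assertions $\bigoplus_A A^{(n(A))}$ for $n\nvDash\psi$. By (3) and Lemma 4.2, each holds of its $n$ and implies $\neg\psi$. ∎

This is the conclusion of ZDS Theorem D.5 in both models, extended to arbitrary $\psi$.

### 4.2 Nondeterministic Programs

**Corollary 4.6 (ZDS, Theorem 5.6).** *For $k\ge1$, $\nvDash\langle\varphi\rangle\,C\,\langle\bigoplus_{i=1}^kQ_i\rangle$ iff one of the following is attainable:*
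$$\overline{Q_i}\ \text{ for some } i,\qquad \Big(\bigwedge_{i=1}^k\overline{Q_i}\Big)\oplus\top,\qquad\top^\oplus .$$

*Proof.* A set $S$ satisfies $\bigoplus_iQ_i$ iff it meets every $Q_i$ and lies in their union, as the pieces $S\cap Q_i$ show. So $S$ violates it iff $S$ is nonempty and misses some $Q_i$, or contains a state outside every $Q_i$, or is empty. Apply $(\ast)$. ∎

**Corollary 4.7 (ZDS, Corollary 5.7).** *The Hoare triple $\{P\}\,C\,\{Q\}$ is false iff $\overline Q\oplus\top$ is attainable from $\varphi=P$.*

*Proof.* The Hoare triple is false iff some nonempty subset of $P$ has an output that meets $\overline Q$. A set meets $\overline Q$ iff it satisfies $\overline Q\oplus\top$. ∎

### 4.3 Probabilistic Programs

**Corollary 4.8 (ZDS, Theorem 5.10).** *Let $A_1,\dots,A_k$ be pairwise disjoint, and let $A_0$ be the complement of their union. Then $\nvDash\langle\varphi\rangle\,C\,\langle\bigoplus_{i=1}^k\mathbb P[A_i]=p_i\rangle$ iff $\bigoplus_{i=0}^k\mathbb P[A_i]=q_i$ is attainable for some $(q_0,\dots,q_k)\ne(0,p_1,\dots,p_k)$.*

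*Proof.* By (3), each distribution satisfies the latter assertion for exactly one vector $\vec q$. It satisfies the original postcondition iff that vector is $(0,p_1,\dots,p_k)$. Apply $(\ast)$. ∎

## 5 Related Work

***Disproving triples.*** The falsification statements, the singleton argument, and the postconditions in §4.1–4.3 are due to ZDS. Semantic counterparts for hyperproperties appear in Dardinier and Müller [2024] and Cousot and Wang [2024]. Closest to our use of (G) is the disproof theorem of Dardinier, Martinček, and Müller [2026], whose precondition describes a counterexample up to the variables that are read. Their logic is nondeterministic and quantifies over states. The atoms of OL are much weaker, which is why we shrink the counterexample first.

***Team semantics.*** The outcome conjunction on sets is the splitting disjunction of team logic. The set case of Lemma 4.2 is essentially bisimulation invariance at modal depth zero, as proved by Kontinen et al. [2015], and (3) corresponds to their characteristic formulae. The distribution case is analogous to locality in probabilistic team semantics [Durand et al. 2018].

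***Small models and symbolic execution.*** For distributions, Lemma 4.3 is a discrete case of the theorem of Richter [1957], also associated with Tchakaloff [Bayer and Teichmann 2006]. Fagin, Halpern, and Megiddo [1990] use a related linear-algebraic reduction to obtain small models in probability logic. Case (T) of Lemma 4.4 collects path conditions as in symbolic execution [King 1976], and case (G) rests on the standard coincidence property. Our contribution is the use of these familiar tools to prove falsification.

## 6 Conclusion

Syntactic falsification follows from the same idea as semantic falsification: take a counterexample as the precondition. The extra step is to replace it by a finite one that the specification cannot distinguish from it. Like the original result, ours concerns the existence of a valid triple, and it does not provide a procedure for finding one.

## A Falsifiable Instances

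ZDS reach their results through Theorem D.5, a conditional statement about any monad $M$ with a partial commutative monoid $(M\Sigma,\diamond,\varnothing)$. Section 4 bypasses both that theorem and the verification of its hypotheses. We include it for completeness. The proof below is their argument, condensed in topological language.

Call an assertion *positive* if it has no implications. An instance is *falsifiable* if:

1. $a\diamond b=\varnothing$ implies $a=b=\varnothing$. Also, if $a\diamond b=n_1\diamond n_2$, there are decompositions $a=a_1\diamond a_2$ and $b=b_1\diamond b_2$ with $n_i=a_i\diamond b_i$.
2. If $a\diamond b$ satisfies an atom $P$, then $a\vDash\alpha$ and $b\vDash\beta$ for some positive $\alpha,\beta$ with $\alpha\oplus\beta\Rightarrow P$.
3. An element violating an outcome conjunction of atoms $\bigoplus_iQ_i$ satisfies some positive $\theta$ with $\theta\Rightarrow\neg\bigoplus_iQ_i$.
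4. If $c$ is atomic, $\theta$ is positive, and $[\![c]\!]^\dagger(m)\vDash\theta$, then $m\vDash\alpha$ and $\vDash\langle\alpha\rangle\,c\,\langle\theta\rangle$ for some positive $\alpha$.

As in the ZDS proof, we take the semantics to be total and use the laws
$$[\![\mathbf 0]\!]^\dagger(m)=\varnothing,\qquad[\![C_1+C_2]\!]^\dagger(m)=[\![C_1]\!]^\dagger(m)\diamond[\![C_2]\!]^\dagger(m).\tag{4}$$
Termination of a loop $D^\star$ may mean either that it equals a fixed finite unrolling, or that each $m$ has $[\![D^k]\!]^\dagger(m)=\varnothing$ for some $k$.

**Theorem A.1 (ZDS, Theorem D.5).** *Under these assumptions, if all loops terminate, then $\nvDash\langle\varphi\rangle\,C\,\langle\bigoplus_iQ_i\rangle$ iff some positive $\theta$ with $\theta\Rightarrow\neg\bigoplus_iQ_i$ is attainable.*

*Proof.* Positive assertions form a base for a topology on $M\Sigma$. We show that $\diamond$ is continuous on its domain, by induction on a positive $\theta$ satisfied by $a\diamond b$. The cases $\top$, $\bot$, and $\wedge$ are immediate, and conditions 1 and 2 handle $\top^\oplus$ and atoms. For $\theta_1\oplus\theta_2$, condition 1 gives decompositions with $a_i\diamond b_i\vDash\theta_i$. Induction gives neighborhoods $\alpha_i\times\beta_i$ of $(a_i,b_i)$ that $\diamond$ maps into $\theta_i$. Then $(\alpha_1\oplus\alpha_2)\times(\beta_1\oplus\beta_2)$ is the required neighborhood of $(a,b)$.

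Atomic commands are continuous by condition 4, and continuity passes to compositions and, by (4), to sums. A terminating loop agrees with a finite unrolling either everywhere or on each of the open sets $\{m\mid[\![D^k]\!]^\dagger(m)\vDash\top^\oplus\}$, which cover $M\Sigma$. Thus $[\![C]\!]^\dagger$ is continuous.

Given a counterexample $m$, condition 3 supplies $\theta$ at its output. Continuity supplies a positive $\alpha$ true of $m$ with $\vDash\langle\alpha\rangle\,C\,\langle\theta\rangle$. Take $\varphi'=\varphi\wedge\alpha$. Conversely, any model of a precondition attaining $\theta$ is a counterexample. ∎

*Remark.* The laws (4) are used in the ZDS proof but are not among its listed hypotheses, and they cannot simply be omitted. Take sets over one ordinary state $\sigma$ and one error $e$, with no atomic commands and with $\mathsf{true}$ as the only atom. Conditions 1–4 hold, and $\{\sigma\}$ is a counterexample to $\langle\mathsf{true}\rangle\,\mathbf 0\,\langle\mathsf{true}\rangle$. No assertion distinguishes it from $\{e\}$, which is not a counterexample because errors propagate. Theorem 4.1 does not need (4). It handles errors because $E$ is a predicate, as it is in the ZDS logic for memory errors.
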